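\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The central limit problem for regenerative sets]{The central limit problem for regenerative sets, and continua with independent increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a triangular array of independent regenerative sets, each close in law to the whole half-line, whose row intersections have no isolated points. Under a uniform nonlattice condition we find all limits of these intersections and give necessary and sufficient conditions for convergence. The limits are the Poisson cutout sets and their Poisson thinnings. The factors need not be identically distributed, and their potential measures may be singular. The nonlattice condition cannot be dropped, so the literal analogue of Khintchine's theorem is false. It is automatic for ladder time sets of L\'evy processes, and no such condition is needed for identically distributed factors. We deduce a L\'evy--It\^o theorem: every continuum of embedded regenerative sets that has independent increments for intersection and is continuous in law comes from a Poisson covering.
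\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a regenerative subset of $\R_+$, that is, the closed range of a possibly killed subordinator started at $0$. Its Laplace exponent and potential measure are given by
\[
\Phi(z)=dz+\int_{(0,\infty]}(1-e^{-zx})\,\Pi(dx),\qquad \int_{\R_+} e^{-\lambda t}\,V(dt)=\frac1{\Phi(\lambda)},
\]
for $\Re z\ge0$ and $\lambda>0$, where $e^{-z\infty}:=0$. The law of $S$ determines them up to a constant factor. Unless we say otherwise we normalize, and define $\eps$, by
\begin{equation}\label{E:norm}
d+\int (x\wedge1)\,\Pi(dx)=1,\qquad \eps:=\int(x\wedge1)^2\,\Pi(dx).
\end{equation}
A sequence of regenerative sets converges in law to $\R_+$ exactly when $\eps\to0$.

An intersection of independent regenerative sets is regenerative. Intersecting with more and more independent factors gives a decreasing family that is embedded in the sense of Bertoin \cite{B97,B99}. Evans and Ouaki \cite{EO} studied two continua of embedded regenerative sets: the ladder time sets $\mathcal H_\alpha$ of a L\'evy process with varying drift, and its contact sets $\mathcal Z_\alpha$ with Lipschitz minorants. We determine all the continua that arise by intersection. We do so by treating the underlying central limit problem, which asks what the intersection of many almost full sets can look like.

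The limits are built from Mandelbrot's random cutouts \cite{Ma}. Let $\mu$ be a measure on $(0,\infty]$ with $\bar\mu(t):=\mu((t,\infty])<\infty$ for $t>0$. Remove from $\R_+$ the intervals $(s,s+x)$, where $(s,x)$ runs over a Poisson process on $\R_+\times(0,\infty]$ with intensity $ds\,\mu(dx)$, and call the remaining set $\cC_\mu$. Put
\[
u_\mu(t):=\exp\Bigl(\int_t^1\bar\mu(s)\,ds\Bigr),\qquad t>0.
\]
These are exactly the positive, nonincreasing, log-convex functions equal to $1$ at $1$. Call $\mu$ \emph{admissible} if $\int_0^1u_\mu<\infty$. By \cite{FFS}, $\cC_\mu$ is then regenerative with potential measure proportional to $u_\mu(t)\,dt$, and otherwise $\cC_\mu=\{0\}$.

For admissible $\mu$ and $c\ge0$, let $\cC_{\mu,c}$ be the regenerative set with potential measure proportional to
\[
c\,\delta_0(dt)+u_\mu(t)\,dt .
\]
For $c>0$ it consists of $0$ and the points of $\cC_\mu$ selected at Poisson rate $1/c$ in local time. For example, $\cC_{0,c}$ is a Poisson process with a point added at $0$.

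For each $n$ let $S_{n1},\dots,S_{nm_n}$ be independent regenerative sets, and put $R_n:=\bigcap_kS_{nk}$. The array is \emph{infinitesimal} if $\max_k\eps_{nk}\to0$. It is \emph{uniformly nonlattice} if
\begin{equation}\label{E:NL}
\lim_{L\to\infty}\ \liminf_{n\to\infty}\ \min_k\ \inf_{|\xi|\ge L}|\Phi_{nk}(i\xi)|=\infty .
\end{equation}
With $\kappa_\delta(t):=(2\delta)^{-1}e^{-|t|/\delta}$, define a finite measure on $[0,\infty]$ and a number by
\[
K_n(dx):=(x\wedge1)^2\sum_k\Pi_{nk}(dx),\qquad
I_n:=\lim_{\delta\downarrow0}\int_0^\infty e^{-t}\prod_k(\kappa_\delta*V_{nk})(t)\,dt .
\]
We show in Section~\ref{S:product} that this limit exists in $(0,\infty]$ when $R_n$ is perfect. If in addition the $V_{nk}$ have densities $v_{nk}$ that are locally bounded on $(0,\infty)$, then $I_n=\int_0^\infty e^{-t}\prod_kv_{nk}(t)\,dt$. Our main result is proved in Section~\ref{S:limits}.

\begin{thm}\label{T:main}
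Suppose that the array is infinitesimal and uniformly nonlattice, and that every $R_n$ is perfect.
\begin{itemize}
\item[(i)] Every subsequential limit in law of $(R_n)$ is $\{0\}$ or one of the sets $\cC_{\mu,c}$.
\item[(ii)] $R_n$ converges in law to $\cC_{\mu,c}$ if and only if
\[
K_n\to(x\wedge1)^2\mu(dx)\ \text{ weakly on }[0,\infty]
\quad\text{and}\quad I_n\to c+\int_0^\infty e^{-t}u_\mu(t)\,dt .
\]
\end{itemize}
Conversely, every $\cC_{\mu,c}$ is the limit for some array of this kind.
\end{thm}

Condition \eqref{E:NL} has no counterpart for sums of independent random variables, but here it cannot be dropped. Two factors with nearly equal microscopic periods can produce macroscopic beats, as we show in Remark~\ref{R:beats}. The condition does hold automatically in several natural situations.

Say that $S$ has \emph{infinitely divisible ages} if $1/\lambda-\Phi'(\lambda)/\Phi(\lambda)$ is completely monotone. This means that the distance from an independent exponential time back to $S$ is infinitely divisible. By \cite[Theorem 1.1]{EO}, the sets $\mathcal H_\alpha$, viewed from a regeneration time, have this property. The next result is also proved in Section~\ref{S:limits}.

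\begin{prop}\label{P:auto}
An infinitesimal array is uniformly nonlattice in each of the following cases.
\begin{itemize}
\item[(i)] The $V_{nk}$ tend to Lebesgue measure in total variation on compact sets, uniformly in $k$. This is so whenever they have nonincreasing densities.
\item[(ii)] Every $S_{nk}$ has infinitely divisible ages.
\end{itemize}
\end{prop}

For identically distributed factors neither infinitesimality nor \eqref{E:NL} has to be assumed. We prove this in Section~\ref{S:iid}.

\begin{thm}\label{T:iid}
Let $R_n$ be the intersection of $m_n\to\infty$ independent copies of a regenerative set $S_n$. Suppose that the $R_n$ are perfect and converge in law to a set other than $\{0\}$. Then the array is infinitesimal and uniformly nonlattice, and so the limit is one of the sets $\cC_{\mu,c}$.
\end{thm}

Now let $\mathbb A$ be an interval. A \emph{continuum with independent increments} is a family of laws of regenerative sets $R_{\alpha,\beta}$, for $\alpha\le\beta$ in $\mathbb A$, with the following properties.
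\begin{itemize}
\item[(a)] $R_{\alpha,\alpha}=\R_+$.
\item[(b)] For $\alpha\le\beta\le\gamma$, the set $R_{\alpha,\gamma}$ has the law of the intersection of independent copies of $R_{\alpha,\beta}$ and $R_{\beta,\gamma}$.
\item[(c)] The law of $R_{\alpha,\beta}$ is continuous in $(\alpha,\beta)$ on a neighborhood of the diagonal.
\end{itemize}
The increments need not be stationary, and the sets are not assumed to be perfect. The following classification is proved in Section~\ref{S:continua}.

\begin{thm}\label{T:LI}
The continua with independent increments are exactly the families in which $R_{\alpha,\beta}$ has the law of $\cC_{\Gamma((\alpha,\beta]\times\,\cdot\,)}$, where $\Gamma$ is a measure on $\mathbb A\times(0,\infty]$ such that, for each $\alpha$, $\Gamma(\{\alpha\}\times\cdot\,)=0$ and $\Gamma(O\times\cdot\,)$ is admissible for some neighborhood $O$ of $\alpha$. The measure $\Gamma$ is unique.
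\end{thm}

Thus the whole continuum is realized by one Poisson process of labelled intervals $(s,s+x)$ with intensity $ds\,\Gamma(d\alpha\,dx)$.

The closest earlier result is Kendall's central limit theorem for standard $p$-functions \cite{Ke}; see also \cite{Ki}. It concerns factors that contain each fixed point with probability close to one, and limits of positive Lebesgue measure. Its proof takes logarithms in $\P\{t\in R_n\}=\prod_k\P\{t\in S_{nk}\}$. For sets of zero Lebesgue measure this identity reads $0=0$. Even when potential densities exist, convergence in law controls them only weakly, and weak convergence does not pass to products.

Intersections and weak limits of general regenerative sets are studied in \cite{Ha,FFM,Fr,B99b}, and the nested intersection scheme in \cite{B99,La}. The question of which sets have exact roots of every order (see \cite{FFS}, \cite[Section 2.3]{FU}) is narrower than the limit problem considered here. For perfect sets it is the case of Theorem~\ref{T:iid} in which the law of $R_n$ does not depend on $n$. We do not classify the limits of arrays that violate \eqref{E:NL}, and Theorems~\ref{T:main} and \ref{T:iid} do not cover discrete row intersections.

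Our proof is Fourier analytic. Intersection corresponds to convolution of the nonnegative functions $\Re(1/\Phi)$, an idea familiar from \cite{Ki} and from the potential theory of additive L\'evy processes \cite{KX}. The new step is to subtract from each such function the exponential of a Lipschitz minorant of its logarithm. The remainders satisfy summable estimates. Any convolution containing one of the minorants is nearly constant, however large it may be, and so it contributes only to the atom $c\,\delta_0$.

\section{Regenerative sets}\label{S:reg}

We collect the standard facts that we use. General references are \cite{Bsf,FFM}.

\begin{notation}
For a regenerative set $S$ put $D_a(S):=\inf(S\cap(a,\infty))$. Let $\nu_S$ be the probability measure proportional to $e^{-t}V(dt)$. It is the law of the last point of $S$ before an independent standard exponential time, and
\begin{equation}\label{E:nu}
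\nu_S((a,\infty))=\E[e^{-D_a(S)}]\le e^{-a}.
\end{equation}
We call $S$ \emph{nontrivial} if it is not almost surely $\{0\}$.
\end{notation}

\noindent(R1) If $d=0$ and $\Pi$ is finite, or equivalently if $\Phi$ is bounded on the imaginary axis, then $S$ is discrete. Otherwise $S$ is perfect and $V$ has no atoms. In both cases $V([b,b+s])\le V([0,s])$. Cutting $S$ at an independent exponential time of rate $q$ gives a regenerative set with exponent $\Phi(q+\cdot)$ and potential measure $e^{-qt}V(dt)$.

\smallskip\noindent(R2) The local time $\mathsf L$ of a perfect set $S$ is the occupation measure of the subordinator. It is a function of $S$ that commutes with shifts. Its mean is $V$, and for $h\ge0$
\[
\E\iint h\,d\mathsf L\,d\mathsf L=\iint[h(x,x+y)+h(x+y,x)]\,V(dx)V(dy).
\]

\noindent(R3) Give closed sets the Fell topology. The laws of regenerative sets form a compact set. Convergence in law of $S_n$ to $S$ is equivalent to pointwise convergence of $\Phi_n/\Phi_n(1)$ to $\Phi/\Phi(1)$ on $(0,\infty)$, and so to weak convergence of $\nu_{S_n}$ to $\nu_S$.

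\smallskip\noindent(R4) Let $R$ be the intersection of independent regenerative sets $S_1,\dots,S_m$. Then $R$ is regenerative. On $\{D_a(R)<\infty\}$, the tuple $(S_1,\dots,S_m)$ viewed from $D_a(R)$ is a copy of the original one and is independent of the past. The set $R$ is regeneratively embedded in $S_1$, so $\Phi_R/\Phi_{S_1}$ is completely monotone \cite{B97,B99}.

\section{The potential measure of an intersection}\label{S:product}

Hawkes \cite{Ha} showed, under regularity assumptions, that potential densities multiply under intersection. We need a smoothed version of this statement.

Let $S_1,\dots,S_m$ be independent regenerative sets whose intersection $R$ is perfect. Then every $S_k$ is perfect. Fix $q_k>0$ with $\sum_kq_k=1$, and put
\begin{gather*}
g_{k,\delta}(t):=\int\kappa_\delta(t-y)e^{-q_ky}\,V_k(dy),\qquad f_{k,\delta}(t):=g_{k,\delta}(t)+g_{k,\delta}(-t),\\
F_\delta:=\prod_kf_{k,\delta},\qquad Z_\delta:=\int_0^\infty F_\delta(t)\,dt,\\
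\varphi_k(\xi):=\frac1\pi\Re\frac1{\Phi_k(q_k+i\xi)},\qquad w_\delta(\xi):=\frac1{1+\delta^2\xi^2}.
\end{gather*}
The \emph{spectral density} $\varphi_k$ is positive, bounded and continuous. Fourier inversion gives $f_{k,\delta}(t)=\int e^{i\xi t}\varphi_kw_\delta\,d\xi$. Hence $f_{k,\delta}\le f_{k,\delta}(0)$ and
\begin{equation}\label{E:Q}
F_\delta(t)=\int e^{i\xi t}Q_\delta(\xi)\,d\xi,\qquad Q_\delta:=(\varphi_1w_\delta)*\dots*(\varphi_mw_\delta).
\end{equation}
Since $F_\delta$ is even and nonnegative, $0\le Q_\delta\le Q_\delta(0)=Z_\delta/\pi$. In particular, $Z_\delta$ increases as $\delta$ decreases.

\begin{lem}\label{L:product}
As $\delta\downarrow0$, both $Z_\delta^{-1}F_\delta(t)\,dt$ and $Z_\delta^{-1}\prod_kg_{k,\delta}(t)\,dt$ converge weakly on $\R_+$ to $\nu_R$.
\end{lem}

\begin{proof}
Write $\nu=\nu_R$, which has no atoms. Cut the $S_k$ at independent exponential times of rates $q_k$. For the rest of the proof $S_k$ and $R$ denote the resulting compact sets. Then $\P\{D_a(R)<\infty\}=\nu((a,\infty))$, and $\ell_k:=\kappa_\delta*\mathsf L_k$ has mean $g_{k,\delta}$. Put
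\[
J_\delta:=\int_\R\prod_kg_{k,\delta}(t)\,dt,\qquad \Lambda_\delta(dt):=J_\delta^{-1}\prod_k\ell_k(t)\,dt,\qquad M_\delta:=\E\Lambda_\delta .
\]
By (R1), $V_k([0,\delta])/\delta$ is bounded below for $\delta\le1$. Hence so is $J_\delta/\delta$.

\emph{Lower bound.} For $b>a>0$, discard the local times before $D_b(R)$ and use (R4). This gives
\[
M_\delta((a,\infty))\ge\nu((b,\infty))\,M_\delta((a-b,\infty)).
\]
The last factor tends to $1$, because $g_{k,\delta}(-t)=e^{-t/\delta}g_{k,\delta}(0)$ for $t\ge0$. Therefore
\begin{equation}\label{E:lower}
\limsup_{\delta\downarrow0}M_\delta((-\infty,a])\le\nu([0,a]),\qquad a>0,
\end{equation}
and so $M_\delta((-\infty,0])\to0$. For $t\ge0$ we have
\[
0\le F_\delta(t)-\prod_kg_{k,\delta}(t)\le m2^{m-1}e^{-t/\delta}\prod_kg_{k,\delta}(0).
\]
The right side has integral $m^22^{m-1}J_\delta M_\delta((-\infty,0])=o(J_\delta)$ over $\R_+$. Thus $Z_\delta\sim J_\delta$, and it remains to show that $M_\delta\to\nu$.

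\emph{Second moments.} For $s\le t$ and $y\ge0$, the triangle inequality gives
\begin{align*}
|s-x|+|t-s-y|&\le3(|s-x|+|t-x-y|),\\
|s-x|+|t-s+y|&\le3(|t-x|+|s-x-y|).
\end{align*}
By (R2), it follows that $\E[\ell_k(s)\ell_k(t)]\le9g_{k,3\delta}(s)f_{k,3\delta}(t-s)$. Multiply over $k$, and use $Z_{3\delta}\le Z_\delta$ and the previous step. For $0<\eta\le\infty$ we obtain
\begin{equation}\label{E:second}
\limsup_{\delta\downarrow0}\E\bigl[\Lambda_\delta^{\otimes2}\{(s,t):|t-s|\le\eta\}\bigr]\le2\cdot9^m\,\nu([0,\eta]).
\end{equation}
In particular, the total mass of $\Lambda_\delta$ stays bounded in $L^2$.

\emph{Upper bound.} Let $T=D_a(R)$ and $\eta>0$. The set $\R\cap[a+\eta,T-\eta]$ is closed and disjoint from $R$, so $\max_k\operatorname{dist}(t,S_k)$ is bounded away from $0$ on it. By the exponential decay of $\kappa_\delta$, its $\Lambda_\delta$-mass tends to $0$ almost surely, and hence in mean.

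By the same decay, the local times before $T$ contribute $o(1)$ to the mean mass of $(T+\eta,\infty)$. So this mean mass is at most $\P\{T<\infty\}+o(1)$, by (R4).

The rest of $(a,\infty)$ is covered by two intervals of length at most $2\eta$. By \eqref{E:second}, their mean mass is at most $C_m\nu([0,2\eta])^{1/2}+o(1)$. Letting $\eta\downarrow0$ gives $\limsup M_\delta((a,\infty))\le\nu((a,\infty))$. Together with \eqref{E:lower}, this proves the lemma.
\end{proof}

\begin{remark}\label{R:I}
For $\delta<1$ define $\delta_\pm$ by $1/\delta_\pm=1/\delta\mp1$. Then
\[
(\delta_-/\delta)\,g_{k,\delta_-}(t)\le e^{-q_kt}(\kappa_\delta*V_k)(t)\le(\delta_+/\delta)\,g_{k,\delta_+}(t).
\]
For the $n$th row of an array, Lemma~\ref{L:product} therefore shows that $I_n$ exists and that $Z_\delta\uparrow I_n$, for every choice of the $q_k$. It also shows that a small neighborhood of $0$, and the far tail, carry only a small fraction of the integral defining $I_n$. The formula for locally bounded densities follows by dominated convergence. Likewise, adjoining copies of $\R_+$ to a row does not change $I_n$.
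\end{remark}

\section{Lipschitz minorants of spectral densities}\label{S:flat}

Throughout this section the array satisfies the hypotheses of Theorem~\ref{T:main}, and $\sum_k\eps_{nk}\le A/2$ for a constant $A$. Adjoin copies of $\R_+$ so that $m_n\to\infty$. We can then choose $q_{nk}>0$ with
\begin{equation}\label{E:q}
\sum_kq_{nk}=1,\qquad \eps_{nk}\le Aq_{nk},\qquad\max_kq_{nk}\to0 .
\end{equation}
We use the notation of Section~\ref{S:product} with an additional index $n$.

\begin{defn}
Let $\theta>0$, and let $r(\xi,\eta):=(1+|\xi-\eta|)\mathbf 1_{\{\xi\ne\eta\}}$, which is a metric on $\R$. A function $b\ge0$ is \emph{$\theta$-flat} if $b(\xi)\le e^{\theta r(\xi,\eta)}b(\eta)$ for all $\xi,\eta$. Put
\[
b_{nk}(\xi):=\inf_\eta e^{\theta r(\xi,\eta)}\varphi_{nk}(\eta),\qquad\rho_{nk}:=\varphi_{nk}-b_{nk}.
\]
\end{defn}

Thus $\log b_{nk}$ is the $\theta$-Lipschitz minorant of $\log\varphi_{nk}$ for the metric $r$. The function $b_{nk}$ is $\theta$-flat, and $0\le\rho_{nk}\le\varphi_{nk}$. Flatness is preserved, with the same $\theta$, by sums and by convolution with nonnegative functions. This is why the number of factors will not matter.

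\begin{lem}\label{L:flat}
For each fixed $\theta>0$, the quantity
\[
\Delta_n(\delta):=\prod_k\int\rho_{nk}\,d\xi-\prod_k\int\rho_{nk}w_\delta\,d\xi
\]
satisfies $\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Delta_n(\delta)=0$.
\end{lem}

\begin{proof}
Drop the indices $n,k$; all estimates are uniform in $k$. Put $\Psi(\xi):=\Phi(q+i\xi)$ and $N:=\Re\Psi$, so that $\varphi=N/(\pi|\Psi|^2)$. With $r=r(\xi,\eta)$, Lemma~\ref{L:exp} and \eqref{E:q} give
\begin{equation}\label{E:incr}
N\ge q/2,\qquad\bigl|\sqrt{N(\xi)}-\sqrt{N(\eta)}\bigr|\le r\sqrt{2Aq},\qquad|\Psi(\xi)-\Psi(\eta)|\le2r .
\end{equation}

\emph{The contact set.} We claim that there is $M=M(\theta,A)$ such that
\begin{equation}\label{E:contact}
N(\xi)\ge Mq\ \text{ and }\ |\Psi(\xi)|\ge M\quad\Longrightarrow\quad\rho(\xi)=0 .
\end{equation}
Take such a $\xi$ and any $\eta$. By \eqref{E:incr},
\[
\frac{\varphi(\xi)}{\varphi(\eta)}\le\Bigl(1+\frac{2r}M\Bigr)^2\biggl(1+r\sqrt{\frac{2Aq}{N(\eta)}}\biggr)^2 .
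\]
If $N(\eta)\ge Mq/4$, the last bracket is at most $1+r\sqrt{8A/M}$. Otherwise \eqref{E:incr} forces $r\ge\sqrt{M/(8A)}$, while the last bracket is at most $1+2r\sqrt A$. For large $M$ the right side is at most $e^{\theta r}$ in both cases. This proves \eqref{E:contact}.

\emph{High frequencies.} Suppose that $N(\xi)\le1$, $N(\eta)\le1$ and $|\Im\Psi(\xi)-\Im\Psi(\eta)|\le1$. Lemma~\ref{L:exp}(iii), with $z=q+i\xi$ and $z'=q-i\eta$, gives $|\Phi(2q+i(\xi-\eta))|\le5$. Hence $|\Phi(i(\xi-\eta))|\le9$ by Lemma~\ref{L:exp}(ii). By \eqref{E:NL}, there is a constant $L_0$ such that this implies $|\xi-\eta|\le L_0$ for all large $n$.

So each set $\{N\le1,\ j\le\Im\Psi\le j+1\}$ has Lebesgue measure at most $L_0$. Summing over $j\in\Z$, we get
\[
\int_{\{N\le1,\ |\Psi|\ge H\}}|\Psi|^{-2}\,d\xi\le\frac{CL_0}H,\qquad H\ge4,
\]
with an absolute constant $C$. Fix $H\ge M\vee4$. By \eqref{E:NL} and Lemma~\ref{L:exp}(ii), there is $L=L(H)$ such that $|\Psi|\ge H$ outside $[-L,L]$ for all large $n$. Also $Mq\le1$ for large $n$. Then \eqref{E:contact} yields
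\begin{equation}\label{E:high}
\int_{|\xi|>L}\rho\,d\xi\le\int_{\{N<Mq,\ |\Psi|\ge H\}}\frac N{|\Psi|^2}\,d\xi\le\frac{CL_0M}H\,q .
\end{equation}

\emph{Low frequencies.} Write $C_L$ for constants depending only on $L$ and $A$. For $|\xi|\le L$, Lemma~\ref{L:exp}(iv) gives $N(\xi)\le C_Lq$. Lemma~\ref{L:exp}(i) and the bound $|\Psi|\ge q/2$ give
\[
|\xi|\le|\Psi(\xi)|+2Aq(2+L)^2\le C_L|\Psi(\xi)|.
\]
Hence $\xi^2\varphi(\xi)\le C_Lq$ on $[-L,L]$. Since $1-w_\delta\le1\wedge\delta^2\xi^2$, this and \eqref{E:high} show that, for all large $n$ and all $\delta>0$,
\begin{equation}\label{E:both}
\int(1-w_\delta)\rho\,d\xi\le\Bigl(C_L\delta^2+\frac{CL_0M}H\Bigr)q .
\end{equation}

\emph{The product.} We have $\int\rho w_1\le\int\varphi w_1=1/\Phi(1+q)=1+O(q)$ by Lemma~\ref{L:exp}(i). So \eqref{E:both}, with $\delta=1$ and one fixed $H$, gives $\int\rho\le1+C'q$ for a constant $C'$ and all large $n$. Since $\sum_kq_{nk}=1$, telescoping gives
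\[
\limsup_{n\to\infty}\Delta_n(\delta)\le e^{C'}\Bigl(C_L\delta^2+\frac{CL_0M}H\Bigr)
\]
for every $H\ge M\vee4$. Let $\delta\downarrow0$ and then $H\to\infty$.
\end{proof}

The next lemma allows us to exchange the limits in $n$ and $\delta$ away from the origin.

\begin{lem}\label{L:exchange}
Suppose that $\liminf_nI_n>0$. For every $\psi\in C_c^\infty((0,\infty))$, with $1/\infty:=0$,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Bigl|\int\psi\,d\nu_{R_n}-\frac1{I_n}\int\psi F_{n,\delta}\,dt\Bigr|=0 .
\]
\end{lem}

\begin{proof}
Fix $\theta$ and let $\delta\le\theta$. Since $|(\log w_\delta)'|\le\delta$, the function $b_{nk}w_\delta$ is $2\theta$-flat. Expanding \eqref{E:Q} gives
\[
Q_{n,\delta}=P_{n,\delta}+B_{n,\delta},\qquad P_{n,\delta}:=(\rho_{n1}w_\delta)*\dots*(\rho_{nm_n}w_\delta).
\]
Every term of $B_{n,\delta}$ contains a factor $b_{nk}w_\delta$. So $B_{n,\delta}$ is $2\theta$-flat, and $0\le B_{n,\delta}\le Z_{n,\delta}/\pi$. It follows that
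\[
|B_{n,\delta}(\xi)-B_{n,\delta}(0)|\le\theta(1+|\xi|)Z_{n,\delta}.
\]

Put $\hat\psi(\xi):=\int e^{i\xi t}\psi(t)\,dt$. Then $\int\psi F_{n,\delta}=\int\hat\psi\,Q_{n,\delta}$ and $\int\hat\psi=2\pi\psi(0)=0$. Hence $|\int\hat\psi B_{n,\delta}|\le C_\psi\theta Z_{n,\delta}$.

For $\delta'\le\delta$, the function $P_{n,\delta'}-P_{n,\delta}$ is nonnegative and has integral at most $\Delta_n(\delta)$. Also $Z_{n,\delta}\le Z_{n,\delta'}$. Therefore
\[
\Bigl|\int\psi\,(F_{n,\delta'}-F_{n,\delta})\,dt\Bigr|\le C_\psi\bigl(2\theta Z_{n,\delta'}+\Delta_n(\delta)\bigr).
\]
Divide by $Z_{n,\delta'}$ and let $\delta'\downarrow0$. By Lemma~\ref{L:product} and Remark~\ref{R:I}, the absolute value in the statement is at most $C_\psi(2\theta+\Delta_n(\delta)/I_n)$. Now apply Lemma~\ref{L:flat} and let $\theta\downarrow0$.
\end{proof}

\section{Limits of intersections}\label{S:limits}

\begin{prop}\label{P:limit}
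Under the hypotheses of Theorem~\ref{T:main}, suppose that $K_n$ converges weakly to a finite measure $K$ on $[0,\infty]$, and that $I_n\to I\in[0,\infty]$. Put $\mu(dx):=(x\wedge1)^{-2}K(dx)$ on $(0,\infty]$.
\begin{itemize}
\item[(i)] If $I=\infty$, then $R_n\to\{0\}$ in law.
\item[(ii)] If $I<\infty$, then $K(\{0\})=0$, $\mu$ is admissible, $c:=I-\int_0^\infty e^{-t}u_\mu(t)\,dt$ is nonnegative, and $R_n\to\cC_{\mu,c}$ in law.
\end{itemize}
\end{prop}

\begin{proof}
We are in the setting of Section~\ref{S:flat}. We first find the limit of $F_{n,\delta}(t)$ for fixed $\delta>0$ and $t\ge0$.

Let $Y$ be a random variable with density $g(y):=\kappa_\delta(t-y)+\kappa_\delta(t+y)$ on $\R_+$. Then $f_{nk,\delta}(t)=\int g(y)e^{-q_{nk}y}\,V_{nk}(dy)$. For any subordinator, Laplace transforms show that the convolution of $V$ with $d\,\delta_0(ds)+\Pi((s,\infty])\,ds$ is Lebesgue measure on $\R_+$. Integrating $g$ against this identity and using \eqref{E:norm}, we get
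\[
\int g\,dV_{nk}=1+\int(x\wedge1)^2\,\Pi_{nk}(dx)\int G(x,y)\,V_{nk}(dy),
\]
where
\[
G(x,y):=(x\wedge1)^{-2}\Bigl[(x\wedge1)g(y)-\int_y^{y+x}g(s)\,ds\Bigr].
\]

The function $G$ is bounded by a multiple of $e^{-y/\delta}$. It extends continuously to $[0,\infty]\times\R_+$, except possibly at $(0,t)$. By Lemma~\ref{L:exp}(i), for each $\lambda>0$ the measures $e^{-\lambda y}V_{nk}(dy)$ tend weakly to $e^{-\lambda y}dy$, uniformly in $k$. So $\int G(x,y)\,V_{nk}(dy)$ converges, uniformly in $x$ and $k$, to
\[
h(x):=\int_0^\infty G(x,y)\,dy=\frac{x\wedge1-\E[x\wedge Y]}{(x\wedge1)^2}.
\]
This function is continuous on $[0,\infty]$, with $h(0)=g(0)/2=\kappa_\delta(t)$. By \eqref{E:q}, uniformly in $k$,
\[
f_{nk,\delta}(t)=1-q_{nk}\E[Y]+\int h(x)(x\wedge1)^2\,\Pi_{nk}(dx)+o(q_{nk}).
\]
Multiply over $k$, and note that $\log u_\mu(y)=\int(x\wedge1-x\wedge y)\,\mu(dx)$. This gives
\begin{equation}\label{E:Finf}
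F_{n,\delta}(t)\to F_{\infty,\delta}(t):=\exp\bigl(\E[\log u_\mu(Y)-Y]+K(\{0\})\kappa_\delta(t)\bigr).
\end{equation}
The convergence is bounded, because $F_{n,\delta}\le F_{n,\delta}(0)$.

Since $I_n\ge Z_{n,\delta}$, Fatou's lemma gives $I\ge\int_0^\infty F_{\infty,\delta}>0$ for every $\delta$. We have $\log u_\mu(y)\ge-\bar\mu(1)y$. So for $t\le\delta\le1$ the exponent in \eqref{E:Finf} is at least $K(\{0\})/(2e\delta)$ minus a constant. Hence $K(\{0\})>0$ implies $I=\infty$.

The function $\log u_\mu$ is continuous on $(0,\infty)$, is integrable near $0$ by \eqref{E:logu} below, and grows at most linearly in absolute value. Therefore $F_{\infty,\delta}(t)\to e^{-t}u_\mu(t)$ as $\delta\downarrow0$, locally uniformly on $(0,\infty)$. Lemma~\ref{L:exchange} now shows that
\[
\nu_{R_n}(dt)\to I^{-1}e^{-t}u_\mu(t)\,dt\quad\text{vaguely on }(0,\infty).
\]
By \eqref{E:nu} no mass escapes to infinity, so the remaining mass converges to an atom at $0$. Both assertions follow from (R3).
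\end{proof}

\noindent{\bf Proof of Proposition~\ref{P:auto}}
By Lemma~\ref{L:exp}(ii), we may replace $i\xi$ by $1+i\xi$ in \eqref{E:NL}. We drop the indices $n,k$.

(i) The measures $e^{-t}V(dt)$ tend to $e^{-t}dt$ in total variation. So $1/\Phi(1+i\xi)$ tends to $1/(1+i\xi)$ uniformly in $\xi$ and $k$, which gives \eqref{E:NL}. Nonincreasing densities that converge weakly to $1$ converge pointwise, and hence locally in $L^1$ by Scheff\'e's lemma.

(ii) Both $\Phi(1)$ and $\Phi'(1)$ tend to $1$. Since $1/z-\Phi'(z)/\Phi(z)$ is the Laplace transform of a positive measure,
\[
\Bigl|\frac{\Phi'(1+i\xi)}{\Phi(1+i\xi)}\Bigr|\le\frac1{|\xi|}+1-\frac{\Phi'(1)}{\Phi(1)}=\frac1{|\xi|}+o(1).
\]
Suppose that $|\Phi(1+i\xi)|\le M$. By the Cauchy--Schwarz inequality,
\[
|\Phi'(1+i\xi)-\Phi'(1)|\le\int xe^{-x}|1-e^{-i\xi x}|\,\Pi(dx)\le\sqrt{2\eps M}=o(1).
\]
Thus $(1-o(1))/M\le1/|\xi|+o(1)$, uniformly in $k$ and $\xi$. So $|\xi|\le2M$ for all large $n$. \qed

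\medskip
\noindent{\bf Proof of Theorem~\ref{T:main}}
Suppose that $R_n$ converges in law to a nontrivial set. Choose $a\in(0,1)$ and $p>0$ such that $\nu_{R_n}((2a,\infty))\ge p$ for large $n$. We claim that the masses of the $K_n$ are bounded.

If they are not, fix any $A'>0$. By infinitesimality, along a subsequence we can select part of each row so that the selected $\eps_{nk}$ have sum tending to $A'$. The intersection $R_n'$ of the selected factors contains $R_n$. So it is perfect, and $\nu_{R_n'}((2a,\infty))\ge p$ by \eqref{E:nu}. By Proposition~\ref{P:limit}, a subsequence of $(R_n')$ converges to a set $\cC_{\mu,c}$ with
\[
\int(x\wedge1)^2\,\mu(dx)=A',\qquad\nu_{\cC_{\mu,c}}((a,\infty))\ge p .
\]
For large $A'$ this contradicts Lemma~\ref{L:compact}, and the claim follows.

Hence every subsequence of $(K_n,I_n)$ has a convergent subsequence. Proposition~\ref{P:limit} shows that the limit of $R_n$ is some $\cC_{\mu,c}$, which proves (i). The law of $\cC_{\mu,c}$ determines $\mu$ and $c$, because $u_\mu(1)=1$. So $(K_n,I_n)$ has only the limit point stated in (ii). This proves necessity in (ii), and sufficiency is Proposition~\ref{P:limit}.

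Finally, let $\mu$ be admissible and $c\ge0$. The function $u_\mu(t)+cne^{-nt}$ is nonincreasing and log-convex, so it is proportional to $u_{\mu_n}$ for an admissible $\mu_n$. By (R3), $\cC_{\mu_n}\to\cC_{\mu,c}$ in law. The set $\cC_{\mu_n}$ is perfect and is the intersection of $m_n$ independent copies of $\cC_{\mu_n/m_n}$. If $m_n$ grows fast enough, this array is infinitesimal. It is then uniformly nonlattice by Proposition~\ref{P:auto}(i). \qed

\begin{remark}\label{R:beats}
Theorem~\ref{T:main} fails without \eqref{E:NL}, even for two factors that are locally finite unions of intervals. Let $N,N',N''$ be independent standard Poisson processes, and put $X_s:=s+N_s/2$. For $h,\eta>0$, let $S^h$ and $T^{h,\eta}$ be the closed ranges of
\[
s\mapsto h(X_s+N'_{s/h})\qquad\text{and}\qquad s\mapsto\eta s+hN''_{s/h}.
\]
Both tend to $\R_+$ as $h,\eta\to0$. Their intersection contains an interval starting at $0$, so it is perfect.

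If $X_s$ or $X_{s-}$ is an integer, then $s\in\frac12\Z$, and almost surely no jump occurs at such a time. So every positive point of $S^h\cap h\Z$ is interior to $S^h$. It follows that $S^h\cap T^{h,\eta}\to S^h\cap h\Z$ as $\eta\to0$. By the law of large numbers, $S^h\cap h\Z\to R:=\{s:X_s\in\Z\}$ as $h\to0$.

A diagonal choice of $h$ and $\eta$ gives an infinitesimal array with limit $R$. This set lies in $\frac12\Z$, and $\P\{j/2\in R\}=\frac12(1+(-1)^je^{-j})$. So its potential measure is not monotone, even along the lattice.
\end{remark}

\section{Identically distributed factors}\label{S:iid}

\noindent{\bf Proof of Theorem~\ref{T:iid}}
Let $R$ be the limit, and fix $y>0$ in the support of $\nu_R$. Let $S_n'$ be an independent copy of $S_n$. For an open interval $O\ni y$ we have
\[
\nu_{R_n}(O)\le\P\{R_n\cap O\ne\emptyset\}\le\P\{S_n\cap S_n'\cap O\ne\emptyset\}^{\lfloor m_n/2\rfloor}.
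\]
The left side has positive lower limit. Hence
\begin{equation}\label{E:meet}
\P\{S_n\cap S_n'\cap O\ne\emptyset\}\to1 .
\end{equation}

\emph{The possible limits of $S_n$.} Let $S$ be a subsequential limit in law of $(S_n)$. By \eqref{E:meet}, it contains $y$ almost surely. If its L\'evy measure $\Pi$ vanishes, then $S=\R_+$.

Otherwise take $x\in(0,\infty]$ in the support of $\Pi$, and $b\in[0,y]$ in the support of $V$. With positive probability, $S$ has a point near $b$ followed, almost without interruption, by gaps of length near $x$ that reach beyond $y$. Since $y$ never lies in a gap, $x$ is finite and $y-b\in x\Z$. Taking $b=0$ shows that $y\in x\Z$, and so every such $b$ lies in $x\Z$. Thus there is no drift, and any two points of the support of $\Pi$ are multiples of each other. Hence $S=h\Z_+$ for some $h>0$, and $y=jh$ with $j\ge1$.

\emph{The lattice is impossible.} Suppose that $S_n\to h\Z_+$ along a subsequence. Call a jump big if it exceeds $h/2$. Let $X$ be the position of the subordinator of $S_n$ just after its $j$th big jump. Let $W$ be its further advance, through drift and small jumps, before the next big jump. With probability tending to $1$,
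\[
S_n\cap(y-h/10,\,y+h/10)\subseteq[X,X+W].
\]

The variables $X$ and $W$ are independent, and $X$ is the sum of a copy of $W$ and an independent variable. The law of $W$ is proportional to the potential measure of the subordinator killed at its first big jump. Since $S_n$ is perfect, (R1) shows that there is $s$ with $\P\{W\le s\}=1/4$, and that $W$ falls in any interval of length $2s$ with probability at most $1/2$.

Using primes for $S_n'$, we conclude that $|X-X'|>s\ge W\vee W'$ with probability at least $1/32-o(1)$. This contradicts \eqref{E:meet}. So $S_n\to\R_+$, and the array is infinitesimal.

\emph{Phases are almost deterministic.} We claim that, for each $M$,
\begin{equation}\label{E:phase}
\sup\{\Re\Phi_n(i\xi):|\Phi_n(i\xi)|\le M\}\to0 .
\end{equation}
Take $\xi_n$ with $|\Phi_n(i\xi_n)|\le M$. Let $\sigma$ be the subordinator of $S_n$, and put $\Theta_s:=e^{-i\xi_n\sigma_s}$. Doob's inequality for the martingale $e^{s\Phi_n(i\xi_n)}\Theta_s$, restarted at time $y-\eta$, gives
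\[
\E\Bigl[\sup_{|s-y|\le\eta}|\Theta_s-\Theta_y|^2\Bigr]\le C_M\eta,\qquad0<\eta<y\wedge1 .
\]

Also $\sigma_s\to s$ in probability, locally uniformly in $s$. By \eqref{E:meet}, with probability tending to $1$ the closures of the ranges of $\sigma$ and $\sigma'$ over $[y-\eta,y+\eta]$ have a common point. Hence $\limsup_n\E|\Theta_y-\Theta_y'|^2\le4C_M\eta$ for every small $\eta$. But
\[
\E|\Theta_y-\Theta_y'|^2=2\P\{\sigma_y<\infty\}-2e^{-2y\Re\Phi_n(i\xi_n)},
\]
so \eqref{E:phase} follows.

\emph{Proof of \eqref{E:NL}.} Fix $M\ge1$, and let $\mathcal P:=\{\xi:|\Phi_n(i\xi)|\le M\}$, a symmetric set. If $\xi\in\mathcal P+\mathcal P$, then $|\Phi_n(i\xi)|\le4M$ by Lemma~\ref{L:exp}(iii). Put $\eta:=\Im\Phi_n(i\xi)$. By \eqref{E:phase} and parts (i) and (iii) of Lemma~\ref{L:exp}, uniformly in such $\xi$,
\[
\Phi_n(i(\xi-\eta))=\Phi_n(i\xi)+\Phi_n(-i\eta)+o(1)=o(1).
\]
Thus $\mathcal P+\mathcal P\subseteq\mathcal P+[-4M,4M]$ for large $n$.

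Suppose that $\mathcal P$ contains some $b>8M$. Then each point of $\mathcal P$ has another to its right, at a distance between $b/2$ and $3b/2$. So $\mathcal P$ has bounded gaps, and $\Phi_n$ is bounded on the imaginary axis by Lemma~\ref{L:exp}(ii). This is impossible because $S_n$ is perfect. Hence $\mathcal P\subseteq[-8M,8M]$ for large $n$, which proves \eqref{E:NL}. \qed

\section{Continuous families of embedded regenerative sets}\label{S:continua}

\begin{lem}\label{L:discrete}
Let $S_n$ and $S_n'$ be independent discrete regenerative sets. If the sequence $(S_n)$ is infinitesimal and uniformly nonlattice, then $S_n\cap S_n'\to\{0\}$ in law.
\end{lem}

\begin{proof}
Let $\lambda_n$ be the mass of the diffuse part of $\Pi_n$. The contribution of the atomic part to $\Phi_n(i\xi)$ is an almost periodic function of $\xi$, and its value at $0$ lies in $[0,1]$. Hence $|\Phi_n(i\xi)|\le2+2\lambda_n$ for arbitrarily large $\xi$, and \eqref{E:NL} forces $\lambda_n\to\infty$.

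So the time of the first jump drawn from the diffuse part tends to $0$ in probability, and so does the position just before it. Every later point of $S_n$ has a diffuse law. These points almost surely avoid the independent countable set $S_n'$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T:LI}}
A family of cutouts as in the statement satisfies (a) and (b) by superposition of Poisson processes. It satisfies (c) by dominated convergence and (R3).

For the converse, it is enough by superposition to work on a compact parameter interval on which the law of $R_{\alpha,\beta}$ is continuous for all $\alpha\le\beta$.

\emph{Ages.} We begin with the factorization used in \cite{B99,EO}. For a partition $\alpha=\alpha_0<\dots<\alpha_m=\beta$,
\[
\frac{\Phi_{\alpha,\beta}(\lambda)}\lambda=\prod_{j=1}^m\frac{\Phi_{\alpha,\alpha_j}(\lambda)}{\Phi_{\alpha,\alpha_{j-1}}(\lambda)} .
\]
Each factor is completely monotone by (R4). Fix $r>0$, replace $\lambda$ by $r+\lambda$, and divide each factor by its value at $\lambda=0$. The factors become Laplace transforms of probability measures. By uniform continuity, these measures tend uniformly to $\delta_0$ as the mesh tends to $0$.

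Khintchine's theorem for sums shows that their convolution is infinitely divisible. As $r$ is arbitrary, every $R_{\alpha,\beta}$ has infinitely divisible ages.

\emph{Perfect increments.} Suppose that $R_{\alpha,\beta}$ is perfect. The increments over finer and finer partitions of $[\alpha,\beta]$ form an infinitesimal array, which is uniformly nonlattice by Proposition~\ref{P:auto}(ii). Each row intersection has the law of $R_{\alpha,\beta}$. By Theorem~\ref{T:main} this is the law of some $\cC_{\mu,c}$, and $c=0$ because the set is perfect.

Write $\mu=\mu_{\alpha,\beta}$. Increments over subintervals of $[\alpha,\beta]$ are also perfect. An admissible $\mu$ is determined by the law of $\cC_\mu$, so these measures add over adjacent subintervals.

\emph{Short increments are perfect.} By continuity, Proposition~\ref{P:auto}(ii) and Lemma~\ref{L:discrete}, there is $\eta>0$ with the following property. If $\beta-\alpha\le\eta$, then $R_{\alpha,\beta}$ is nontrivial, and for no $\gamma\in[\alpha,\beta]$ are $R_{\alpha,\gamma}$ and $R_{\gamma,\beta}$ both discrete. For such $\alpha,\beta$ put
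\[
\gamma^*:=\sup\{\gamma\in[\alpha,\beta]:R_{\alpha,\gamma}\text{ is perfect}\}.
\]
Then $R_{\alpha,\gamma}$ is perfect for $\gamma<\gamma^*$, and $R_{\gamma,\beta}$ is perfect for $\gamma>\gamma^*$.

So each of the nontrivial sets $R_{\alpha,\gamma^*}$ and $R_{\gamma^*,\beta}$ is a limit in law of cutouts $\cC_{\mu_j}$ with $\mu_j$ admissible and nondecreasing in $j$. By Lemma~\ref{L:compact}, $\sup_j\int_0^1u_{\mu_j}<\infty$. Monotone convergence shows that $\mu:=\lim_j\mu_j$ is admissible and that $\cC_{\mu_j}\to\cC_\mu$. Thus $R_{\alpha,\beta}$ is the intersection of two independent cutouts. It is therefore a cutout, and it is perfect because it is nontrivial.

\emph{The measure $\Gamma$.} The measures $\mu_{\alpha,\beta}$ are now defined and additive for $\beta-\alpha\le\eta$. As $\beta-\alpha\to0$ we have $R_{\alpha,\beta}\to\R_+$. This forces $u_{\mu_{\alpha,\beta}}(t/2)/u_{\mu_{\alpha,\beta}}(t)\to1$, and so $\bar\mu_{\alpha,\beta}(t)\to0$, for each $t>0$. Hence
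\[
\Gamma((\alpha,\beta]\times(t,\infty]):=\bar\mu_{\alpha,\beta}(t),\qquad\beta-\alpha\le\eta,
\]
defines a unique measure, and it has the required properties. \qed

\begin{remark}
Consider the two continua of \cite{EO} for standard Brownian motion, viewed from a regeneration time. They fall on opposite sides of Theorem~\ref{T:LI}.

For $\mathcal Z_\alpha$, the exponent recorded in \cite[Section 6]{EO} satisfies
\[
1/\Phi(\lambda)\propto\lambda^{-1}\bigl(\sqrt{2\lambda+\alpha^2}+\alpha\bigr)^2=2+2\alpha\lambda^{-1}\bigl(\sqrt{2\lambda+\alpha^2}+\alpha\bigr).
\]
The last term is proportional to $1/\Phi(\lambda)$ for $\mathcal H_\alpha$. It is the Laplace transform of a multiple of
\[
u(t)=\frac{e^{-z^2/2}}{\sqrt t\,G(z)},\qquad z:=\alpha\sqrt t,\qquad\frac1{G(z)}:=\int_0^\infty xe^{zx-x^2/2}\,dx .
\]
Differentiation gives $-u'/u=G(z)/(2t)$ and $(\log u)''=(2G(z)-zG'(z))/(4t^2)$. The function $G$ is decreasing. It is also convex, because $\E[X^2]\le2\E[X]^2$ for a log-concave density on $\R_+$.

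Thus $\mathcal H_\alpha$ has the law of the cutout with measure $\Gamma((\alpha,\infty)\times\cdot\,)$, where
\[
\Gamma(d\alpha\,dt)=\tfrac14t^{-3/2}\bigl(zG''(z)-G'(z)\bigr)\,d\alpha\,dt .
\]
The set $\mathcal Z_\alpha$ is of the form $\cC_{\mu,c}$ with $c>0$. It is a limit in Theorem~\ref{T:main}, but it belongs to no continuum with independent increments.
\end{remark}

\section{Some elementary estimates}

\begin{lem}\label{L:exp}
Let $\Phi$ be normalized by \eqref{E:norm}, and let $\Re z\ge0$ and $\Re z'\ge0$.
\begin{itemize}
\item[(i)] $|\Phi(z)-z|\le2\eps(1+|z|)^2$.
\item[(ii)] $|\Phi(z)-\Phi(z')|\le|z-z'|+2$.
\item[(iii)] $|\Phi(z+z')-\Phi(z)-\Phi(z')|\le2\sqrt{\Re\Phi(z)\,\Re\Phi(z')}$.
\item[(iv)] For $0<q\le1$, the function $N(\xi):=\Re\Phi(q+i\xi)$ satisfies $N\ge N(0)$, $q/2\le N(0)\le q+\eps$, and
\[
\bigl|\sqrt{N(\xi)}-\sqrt{N(\eta)}\bigr|\le\sqrt{2\eps}\,(1+|\xi-\eta|).
\]
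\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\Phi(z)-z=\int(1-e^{-zx}-z(x\wedge1))\,\Pi(dx)$. The integrand has modulus at most $|z|^2x^2/2$ for $x\le1$, and at most $2+|z|$ for $x>1$.

(ii) Bound $|e^{-zx}-e^{-z'x}|$ by $|z-z'|x$ for $x\le1$, and by $2$ for $x>1$.

(iii) The left side equals $|\int(1-e^{-zx})(1-e^{-z'x})\,\Pi(dx)|$. Apply the Cauchy--Schwarz inequality and the bound $|1-w|^2\le2\Re(1-w)$ for $|w|\le1$.

(iv) Concavity gives $\Phi(q)\ge q\Phi(1)\ge q(1-e^{-1})$. Splitting the integral at $x=1$ gives $\Phi(q)\le q+\eps$. Moreover,
\[
N(\xi)=\Phi(q)+\tfrac12\int_{(0,\infty)}|1-e^{i\xi x}|^2e^{-qx}\,\Pi(dx).
\]
By the triangle inequality in $L^2$, the square of the left side in (iv) is at most $\frac12\int_{(0,\infty)}|1-e^{i(\xi-\eta)x}|^2\,\Pi(dx)$. This is at most $2\eps(1+|\xi-\eta|)^2$.
\end{proof}

Part (i), the identity $2\Phi(1)-\Phi(2)=\int(1-e^{-x})^2\,\Pi(dx)$ and (R3) justify the statement in the Introduction that convergence to $\R_+$ is equivalent to $\eps\to0$.

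\begin{lem}\label{L:compact}
For every $\mu$,
\begin{equation}\label{E:logu}
\tfrac12\int(x\wedge1)^2\,\mu(dx)=\int_0^1\log u_\mu(t)\,dt\le\int_0^1u_\mu(t)\,dt .
\end{equation}
If $\mu$ is admissible and $\nu_{\cC_{\mu,c}}((a,\infty))\ge p>0$ with $a\in(0,1)$, then the right side is bounded by a constant depending only on $a$ and $p$.
\end{lem}

\begin{proof}
The identity follows from Fubini's theorem. For the second claim write $u=u_\mu$. Since $u$ is nonincreasing,
\[
\frac a2\,u(a/2)\le\int_0^1u(t)\,dt\le\frac ep\int_a^\infty e^{-t}u(t)\,dt\le\frac ep\,u(a).
\]
Hence $e^{a\bar\mu(a)/2}\le u(a/2)/u(a)\le2e/(ap)$. This bounds $\bar\mu(a)$, then $u(a)\le e^{\bar\mu(a)}$, and then $\int_0^1u$.
\end{proof}

\end{document}
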